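\documentclass[paper=a4]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Certifying 3-Edge-Connectivity by a Graph Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Mehlhorn, Neumann, and Schmidt: in linear
time one can find either a Mader construction sequence of a graph or an edge cut
with at most two edges. Our algorithm searches through the branch vertices of a
growing subgraph. At each of them it adds the back-edges that start there and at
most one further back-edge, which is found with a stack. It needs no precomputed
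ear decomposition, no overlap graphs, and no contractions. The proof uses only the
basic properties of depth-first search.
\end{abstract}

\section{Introduction}

A program that calls a graph 3-edge-connected should be able to back up this
claim. A \emph{certifying algorithm}~\cite{MMNS} does so by supplying, with each
answer, a witness that is easy to check. For a negative answer, an edge cut with
at most two edges will do. For a positive answer, one can use a theorem of
Mader~\cite{Mader}, by which the 3-edge-connected graphs are those that arise from
three parallel edges through a sequence of local operations. Mehlhorn, Neumann,
and Schmidt~\cite{MNS} proved that such a sequence, or else a small cut, can be
found in linear time.

We give a simpler proof of their theorem. Both known proofs~\cite{MNS,Tsin23} work
with one particular ear decomposition, and their effort goes into putting its ears
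in an admissible order. We let the order determine the ears instead. Fix a
depth-first search tree, and grow a subgraph by adding fundamental cycles. Adding
a cycle is a Mader operation whenever the cycle runs through a vertex that already
has degree at least three. Listing all cycles through each such vertex $w$ would be
too slow. We show that it is enough to try the back-edges that start at $w$ and
\emph{one} more, the \emph{hook} of $w$. If the search that follows this rule
stops before it has reached all vertices, the highest vertex that it missed reveals a
cut.

Section~\ref{sec:prelim} recalls Mader's operations. Section~\ref{sec:attach}
turns back-edges into Mader-paths, and Section~\ref{sec:hooks} introduces hooks and
finds the cut. The algorithm is assembled in Section~\ref{sec:alg}.
Section~\ref{sec:verify} explains why its output is a certificate.

\section{Related Work}

Several linear time tests for 3-edge-connectivity give no certificate for a
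positive answer~\cite{GI,NI,TWO,Tsin07,Tsin09}. The first algorithm that computes
a Mader sequence in linear time is that of~\cite{MNS}; it builds on Schmidt's work
on 3-vertex-connectivity~\cite{Schmidt3}. It decomposes the graph into chains,
classifies them as nested or interlacing, and groups them into segments, phase by
phase. It then orders the segments through a spanning forest of an overlap graph
of intervals with perturbed endpoints. Schlipf and Schmidt~\cite{SS} use the
resulting sequence to compute three edge-independent spanning trees in linear time.

The simplest earlier solution that we know is due to Tsin~\cite{Tsin23}. During a
single depth-first search, it contracts vertices into supervertices, ranks ears
lexicographically, and maintains a partial construction sequence for each
supervertex, which has to be updated at every kind of contraction. Both papers also
compute the 3-edge-connected components and a cactus of the 2-cuts. We do not
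treat these extensions.

Several of our ingredients come from earlier work. The walk that turns a back-edge
into a path is the one used in Schmidt's chain decomposition~\cite{Schmidt2},
although we run it on the back-edges in a different order.
Lemmas~\ref{lem:current} and~\ref{lem:mader} are the analogues for our paths
of~\cite[Lemma~3]{MNS}, and the idea of reading a cut off the two ends of a link
is from~\cite[Theorem~2]{MNS}. Hooks are a variant of the \emph{high points} that
are used for finding small cuts; see, e.g., \cite{GIK}, where they are computed
with the union-find structure of Gabow and Tarjan~\cite{GT}. Confining them to a
path lets us use an ordinary stack sweep. Similar sweeps occur in path-based
depth-first search~\cite{Gabow}, in the appendix of~\cite{MNS}, and in Tsin's
treatment of incoming back-edges~\cite{Tsin07,Tsin23}. Our contribution is the
search rule, with one hook per vertex, and the proof that it suffices
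(Lemma~\ref{lem:cut}). None of the results above is used in our proofs.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be an undirected graph with $n\ge 2$ vertices and $m$ edges. Parallel edges
are allowed. We assume that $G$ has no loops, since loops lie in no minimal cut and
can be appended to a construction sequence at the end. An \emph{edge cut} is a set
of edges whose deletion leaves a disconnected graph, and $G$ is
\emph{3-edge-connected} if all its edge cuts have at least three edges. An edge
\emph{leaves} a vertex set $X$ if exactly one of its endpoints is in $X$. The graph
$K_2^3$ has two vertices joined by three edges.

\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
A graph is 3-edge-connected if and only if it arises from $K_2^3$ by operations of
the following kinds:
\begin{compactenum}[(a)]
\item join two vertices, not necessarily distinct, by a new edge;
\item subdivide an edge and join the new vertex to an old vertex;
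\item subdivide two different edges and join the two new vertices.
\end{compactenum}
\end{theorem}

We do not assume this theorem; both directions will follow from our arguments.

As in~\cite{MNS}, we describe the operations in terms of subgraphs of $G$. We allow
the two ends of a path to coincide. Let $H$ be a subdivision of a graph of minimum
degree at least three. Its \emph{branch vertices} are its vertices of degree at
least three. A \emph{link} is a path of $H$, with at least one edge, whose ends are
branch vertices and whose inner vertices have degree two. An \emph{ear} of $H$ is
a path whose ends are in $H$ and whose edges and inner vertices are not. An ear is
a \emph{Mader-path} for $H$ unless there is a link that has both ends of the ear
as inner vertices. Suppressing the vertices of degree two turns the links into
edges. It turns the addition of a Mader-path into operation (a), (b), or (c),
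according as two, one, or none of its ends are branch vertices.

A \emph{Mader sequence} of $G$ is a sequence of paths $P_1,\dots,P_k$ with the
following properties, where $G_i=P_1\cup\dots\cup P_i$. The graph $G_2$ is a
subdivision of $K_2^3$; each $P_i$ with $i\ge3$ is a Mader-path for $G_{i-1}$; and
$G_k=G$ has minimum degree at least three.

If $G$ is disconnected, the empty set is an edge cut. Otherwise, let $T$ be a
depth-first search tree of $G$ with root $r$. We write $p(v)$ for the parent of
$v$, $x\le y$ if $x$ is an ancestor of $y$ or $x=y$, and
$T(v)=\{y : v\le y\}$. With preorder and postorder numbers, $x \le y$ can be tested
in constant time. Every edge outside $T$ joins a vertex $x$ to a proper descendant
$y$~\cite{Tarjan}. We call it a \emph{back-edge}, write it as $xy$ in this order,
and say that it \emph{starts} at $x$. It \emph{passes} the vertex $w$ if
$x<w\le y$. For $v\ne r$, the edges leaving $T(v)$ are thus the tree-edge
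$v\,p(v)$ and the back-edges that pass $v$.

\section{Back-Edges as Mader-paths}\label{sec:attach}

We grow a \emph{current graph} $H\subseteq G$, beginning with the single vertex
$r$. Let $ab$ be a back-edge that is not in $H$ but starts at a vertex of $H$. Let
$t$ be the deepest ancestor of $b$ in $H$, possibly $b$ itself; then $a\le t$. The
path $P(ab)$ consists of $ab$ followed by the tree path from $b$ up to $t$. It is an
ear of $H$. To \emph{attach} $ab$ means to add $P(ab)$ to $H$ and to \emph{mark} its
ends $a$ and $t$. Note that a back-edge can enter $H$ only by being attached.

To get started, take a child $c$ of $r$. If fewer than two back-edges pass $c$, the
edges leaving $T(c)$ form a cut of size at most two, and we stop. Otherwise we
attach two back-edges that pass $c$. The first yields a cycle through $r$ and $c$,
and the second yields an ear from $r$ to a vertex $t\in T(c)$ of this cycle. Now
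$H$ is a subdivision of $K_2^3$ with branch vertices $r$ and $t$. From here on,
$H$ denotes any graph obtained from this one by further attachments.

\begin{lemma}\label{lem:current}
The current graph has the following properties.
\begin{compactenum}[(1)]
\item If $v\neq r$ is in $H$, then so is the tree-edge $v\,p(v)$.
\item The marked vertices are the branch vertices of $H$. All other vertices of
  $H$ have degree two.
\item Every link lies in one attached path, and its inner vertices, if any, form a
  tree path from a vertex to one of its ancestors.
\end{compactenum}
\end{lemma}
\begin{proof}
The root is marked and has degree at least three. Any other vertex $v$ enters $H$
as an inner vertex of an attached path, with two edges, one of which is
$v\,p(v)$. It gains further edges exactly when it is an end of a later path, and
this is when it is marked. This gives (1) and (2). In particular, the two edges
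at an unmarked vertex of $H$ belong to the path with which it entered. Hence the
inner vertices of a link are consecutive inner vertices of one attached path, and
(3) follows.
\end{proof}

\begin{lemma}\label{lem:mader}
Let $ab$ be a back-edge not in $H$, and suppose that $a\le w\le b$ for some marked
vertex $w$. Then $a$ is in $H$, and $P(ab)$ is a Mader-path for $H$.
\end{lemma}
\begin{proof}
As an ancestor of $w$, the vertex $a$ is in $H$ by Lemma~\ref{lem:current}(1). The
other end $t$ of $P(ab)$ is the deepest ancestor of $b$ in $H$, so $a\le w\le t$.
If $a$ and $t$ were inner vertices of one link, then $w$ would be one too, by
Lemma~\ref{lem:current}(3). But $w$ is a branch vertex.
\end{proof}

\section{Hooks and Cuts}\label{sec:hooks}

Let $w$ be an inner vertex of the attached path $P$. Consider the back-edges of $G$
that pass $w$ and start at an inner vertex of $P$. If there are any, fix one whose
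start is deepest and call it the \emph{hook} $h(w)$. Otherwise $w$ has no hook, and
neither has $r$. The hook of a vertex is chosen when the vertex enters $H$ and is
never changed.

A marked vertex $w$ is \emph{finished} if $H$ contains all back-edges that start at
$w$, and also $h(w)$ if it exists. By Lemma~\ref{lem:mader}, we can finish any
marked vertex by adding Mader-paths; Figure~\ref{fig:example} gives an example.
The next lemma shows that no other additions are needed.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.5cm,
  v/.style={circle,draw,inner sep=2pt,font=\small}]
\node[v,fill=black!20] (1) at (1,0) {1};
\node[v] (2) at (2,0) {2};
\node[v] (3) at (3,0) {3};
\node[v] (4) at (4,0) {4};
\node[v,fill=black!20] (5) at (5,0) {5};
\node[v] (6) at (6,0) {6};
\draw (1)--(2)--(3)--(4)--(5)--(6);
\draw[->] (1) to[bend left=40] (6);
\draw[->] (1) to[bend left=30] (5);
\draw[->,dashed] (2) to[bend right=40] node[below left,font=\small] {$h(3)$} (4);
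\draw[->,dashed] (3) to[bend right=40] node[below,font=\small] {$h(5)$} (6);
\end{tikzpicture}
\caption{The tree is the path $1,\dots,6$ with root $1$. The solid edges form the
initial current graph, and the shaded vertices are marked. The back-edge from $2$
to $4$ is not yet a Mader-path. Finishing $5$ attaches $h(5)$, which marks $3$ and
$6$. Finishing $3$ then attaches $h(3)$, which marks $2$ and $4$.}
\label{fig:example}
\end{figure}

\begin{lemma}\label{lem:cut}
Suppose that every marked vertex is finished. If all vertices of $G$ are marked,
then $H=G$. Otherwise, let $v$ be an unmarked vertex of $G$ of minimum depth. If $v$
is not in $H$, then $v\,p(v)$ is a bridge of $G$. If $v$ is in $H$, then the first
and the last edge of the link through $v$ form an edge cut of $G$.
\end{lemma}
\begin{proof}
If all vertices are marked, $H$ contains all tree-edges by
Lemma~\ref{lem:current}(1), and all back-edges because their starts are finished.
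So let $v$ be as in the statement. Then $v\ne r$, and all proper ancestors of $v$
are marked and hence finished. Therefore
\begin{equation}\label{eq:pass}
\text{every back-edge that passes $v$ is in $H$.}
\end{equation}
If $v$ is not in $H$, then by Lemma~\ref{lem:current}(1) no vertex of $T(v)$ is in
$H$. By~\eqref{eq:pass}, no back-edge passes $v$, and $v\,p(v)$ is a bridge.

Now let $v$ be in $H$. Let $U$ be the set of inner vertices of the link through
$v$, and let $P$ be the attached path that contains this link. Since $p(v)$ is
marked, $U$ is the tree path between $v$ and some vertex $u\ge v$. The only edges of
$H$ that leave $U$ are the two end edges of the link, namely $v\,p(v)$ and the edge
$e$ by which $P$ arrives at $u$. There are two possibilities for $e$.
\begin{compactitem}
\item It is the back-edge of $P$. Then we put $X=T(v)$.
\item It is a tree-edge $wu$, where $w$ is a marked child of $u$ and an inner
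  vertex of $P$. Then we put $X=T(v)\setminus T(w)$.
\end{compactitem}
In both cases $U\subseteq X$ and $r\notin X$, and for every $z\in X$ the tree path
from $v$ to $z$ stays in $X$ and avoids $v\,p(v)$ and $e$. If $z$ is in $H$, this
path is in $H$ too, and so it cannot leave $U$. Thus $X\cap V(H)=U$.

It suffices to show that no edge of $G$ other than $v\,p(v)$ and $e$ leaves $X$. This
is clear for tree-edges. Suppose that a back-edge $xy\neq e$ leaves $X$.

If $y\in X$, then $x<v$, so $xy$ passes $v$ and is in $H$ by~\eqref{eq:pass}. Hence
$y\in U$, and $xy$ is a third edge of $H$ that leaves $U$, a contradiction.

If $x\in X$, then $y\in T(v)\setminus X$. So we are in the second case, and
$v\le x<w\le y$. Hence $xy$ passes $w$ and starts in $U$, at an inner vertex of $P$.
It follows that $w$ has a hook, and that its start $x'$ satisfies $x\le x'<w$ and
thus lies in $U$. Since $w$ is finished, its hook has been attached, and so $x'$ is
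marked. But $U$ contains no marked vertex.
\end{proof}

\section{A Linear Time Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} keeps the marked vertices that it has not yet processed in
a set $Q$ and finishes them in any order. It computes the hooks on a path during
the walk that creates the path. Every vertex stores a list of the back-edges that
start at it, and flags record which vertices are marked and which vertices and
edges are in $H$.

\begin{algorithm}[t]
\caption{Finding a Mader sequence or an edge cut of size at most two.}
\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Certify}{$G$}
  \State run a depth-first search from a vertex $r$; \textbf{if} $G$ is
         disconnected, \textbf{return} the empty cut
  \State let $c$ be a child of $r$; \textbf{if} at most two edges leave $T(c)$,
         \textbf{return} them
  \State $H\gets\{r\}$; $Q\gets\emptyset$; call \textsc{Attach} on two back-edges
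         that pass $c$
  \While{$Q\neq\emptyset$}
    \State remove a vertex $w$ from $Q$
    \For{each back-edge $f$ that starts at $w$, and for $f=h(w)$ if it exists}
      \State \textbf{if} $f$ is not in $H$, call \Call{Attach}{$f$}\label{line:attach}
    \EndFor
  \EndWhile
  \State \textbf{if} all vertices are marked, \textbf{return} the attached paths in
         the order of attachment
  \State \textbf{return} the cut of Lemma~\ref{lem:cut}
\EndProcedure
\Statex
\Procedure{Attach}{$ab$}
  \State $x\gets b$; $S\gets$ empty stack
  \While{$x$ is not in $H$}
    \For{each back-edge $xy$ that starts at $x$}
      \State \textbf{while} $S$ is nonempty and $\mathrm{top}(S)\le y$
             \textbf{do} $h(\mathrm{pop}(S))\gets xy$
    \EndFor
    \State push $x$ onto $S$; $x\gets p(x)$
  \EndWhile
  \State add $ab$ and the tree path from $b$ to $x$ to $H$
  \State mark $a$ and $x$, and insert the newly marked vertices into $Q$
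\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:stack}
\textsc{Attach}$(ab)$ assigns a hook to every inner vertex of $P(ab)$ that has one,
and to no other vertex. Its running time is $O(1+\ell+d)$, where $\ell$ is the
number of these inner vertices and $d$ is the number of back-edges that start at
them.
\end{lemma}
\begin{proof}
The procedure scans the back-edges that start at inner vertices of $P(ab)$, deepest
starts first. No edge scanned before an inner vertex $w$ is pushed can pass $w$,
because it starts in $T(w)$. When $xy$ is scanned, all entries of the stack are
proper descendants of $x$, so $xy$ passes an entry $w$ if and only if $w\le y$.
Each entry is an ancestor of the entries beneath it. Hence the entries that $xy$
passes form a top segment of the stack, and exactly these are popped. So $w$
receives the first scanned edge that passes it, if there is one, and this edge is a
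valid choice for $h(w)$. Each of the $\ell$ vertices is pushed once and popped at
most once, and each of the $d$ edges is scanned once.
\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in time $O(n+m)$ and returns either a Mader sequence
of $G$ or an edge cut of $G$ with at most two edges. In particular, it finds a
Mader sequence of every 3-edge-connected graph.
\end{theorem}
\begin{proof}
The two early exits return edge cuts of size at most two. Otherwise, the first two
paths form a subdivision of $K_2^3$. Every later path is attached in
line~\ref{line:attach}, and it is a Mader-path by Lemma~\ref{lem:mader}, applied
with the marked vertex $w$. When $Q$ is empty, all marked vertices are finished,
and Lemma~\ref{lem:cut} applies. It either provides a cut or shows that $H=G$. In
the latter case all vertices are marked and so have degree at least three, and the
paths form a Mader sequence.

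Each vertex enters $Q$ at most once, so the main loop examines each back-edge at
most once at its start, and at most $n$ hooks in addition. Each back-edge is
attached at most once, and each vertex is an inner vertex of at most one path. By
Lemma~\ref{lem:stack}, the calls of \textsc{Attach} take time $O(n+m)$ in total.
The depth-first search, the choice of the first two back-edges, and the extraction
of the cut take linear time as well.
\end{proof}

\section{Verifying the Mader Sequence}\label{sec:verify}

A cut is checked by deleting it and searching the graph. A Mader sequence is the
same certificate as in~\cite{MNS}, so the linear time checker given there applies
to our output. For completeness we prove that the certificate is sound, which is
the easy direction of Theorem~\ref{thm:mader}.

\begin{lemma}\label{lem:sound}
A graph with a Mader sequence is 3-edge-connected.
\end{lemma}
\begin{proof}
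We show by induction on $i\ge2$ that at least three edges of $G_i$ leave every
vertex set $X$ that contains some but not all branch vertices of $G_i$. For $i=k$
this is the claim, and for $i=2$ it is clear. Let $i\ge3$. If $X$ separates two branch
vertices of $G_{i-1}$, the induction hypothesis applies. Otherwise we may assume,
by passing to the complement, that $X$ contains no branch vertex of $G_{i-1}$. Then
$X$ contains an end of $P_i$ that is an inner vertex of a link of $G_{i-1}$, and two
edges of this link leave $X$. If the other end of $P_i$ is not in $X$, an edge of
$P_i$ leaves $X$ too. If it is in $X$, it is an inner vertex of a different link,
because $P_i$ is a Mader-path, and two edges of that link leave $X$.
\end{proof}

Thus Algorithm~\ref{alg:main} returns a Mader sequence exactly when $G$ is
3-edge-connected.

The operations of Theorem~\ref{thm:mader} can be listed explicitly in linear time
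by undoing the sequence. Store each path as a doubly linked list of edges, and
consider $i=k,\dots,3$. At the start of step $i$ we hold $G_i$ with its vertices of
degree two suppressed, so $P_i$ has shrunk to a single edge. Delete this edge and
suppress those of its ends that now have degree two. Each suppression merges two
consecutive edges in the list of one earlier path. The step takes constant time and
is the inverse of one of the operations (a), (b), and (c).

\section{Conclusion}

A Mader sequence can be found by a plain search that follows, from each branch
vertex, the back-edges starting there and a single hook. Correctness rests on one
cut argument, and the linear running time on one stack. The algorithm can replace
that of~\cite{MNS} as the certifying step in their method for verifying
3-edge-connected components and the cactus of 2-cuts. We do not know whether a
similar rule simplifies the certification of
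3-vertex-connectivity~\cite{Schmidt3}, where the conditions on the added paths are
more restrictive.

\end{document}
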